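\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,enumerate}
\usepackage[colorlinks]{hyperref}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{deff}[thm]{Definition}
\newtheorem{example}[thm]{Example}

\newcommand{\Z}{\mathbb Z}
\newcommand{\TT}{\mathcal T}
\newcommand{\OO}{\mathcal O}
\newcommand{\ZZ}{\mathcal Z}
\newcommand{\ann}{\operatorname{ann}}
\newcommand{\spn}{\operatorname{span}}

\begin{document}

\title[Recognising Cuntz--Pimsner rings]{Recognising Cuntz--Pimsner rings among $\Z$-graded rings}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give necessary and sufficient conditions for the ring generated by an $R$-system inside a $\Z$-graded ring to be the Cuntz--Pimsner ring of that system. Nothing is assumed about the system: in particular, we extend the construction of Carlsen and Ortega beyond their condition (FS). This completes a theorem of Clark, Fletcher, Hazrat and Li. As an application, we show that it is undecidable whether a finite Cuntz--Pimsner ring is the smallest graded quotient of its Toeplitz ring containing $R$, although this is always so when (FS) holds or $R$ is semiprime.
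\end{abstract}

\maketitle

\section{Introduction}

The $C^*$-algebra that Pimsner \cite{Pimsner} attached to a $C^*$-correspondence is, in the form given to it by Katsura \cite{Katsura}, the smallest gauge-equivariant quotient of the Toeplitz algebra in which the coefficient algebra survives. Carlsen and Ortega \cite{CO11} carried this construction over to rings. Their input is an $R$-system, that is, a pair of $R$-bimodules $P,Q$ with a bimodule map $\psi:P\otimes_RQ\to R$. Every $R$-system has a $\Z$-graded Toeplitz ring. Its Cuntz--Pimsner ring is defined in \cite{CO11} when the system satisfies a local unit condition called (FS) and $R$ has a largest faithful $\psi$-compatible ideal. Such an ideal need not exist \cite[Example~4.11]{CO11}.

Clark, Fletcher, Hazrat and Li \cite{CFHL} asked how to recognise these rings. Take a $\Z$-graded ring $A$, a subring $R\subseteq A_0$, and additive subgroups $I\subseteq A_1$ and $J\subseteq A_{-1}$. By \cite[Theorem~3.1]{CFHL}, the subring $S$ generated by $R$, $I$ and $J$ is the Cuntz--Pimsner ring of the $R$-system formed by $J$ and $I$ provided that:
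\begin{enumerate}[\upshape(1)]
\item $I$ and $J$ are $R$-bimodules under multiplication, and $JI\subseteq R$;
\item each finite subset of $I$ has a left unit in $IJ$, and each finite subset of $J$ has a right unit in $IJ$;
\item whenever $r\in\ann_R(I)^\perp$ and $a\in IJ$ satisfy $(r-a)I=0$, we have $a\in R$;
\item $\ann_R(I)\cap\ann_R(I)^\perp=0$.
\end{enumerate}
Condition (1) only says that there is an $R$-system, and (2) is (FS). L\"annstr\"om \cite{Lannstrom} used the case $R=A_0$, with these hypotheses in place, to study the gradings of Cuntz--Pimsner rings. Recent work also keeps a hypothesis like (2): Lescure \cite{Lescure} computes $K$-theory under (FS), and Meyer, Rodatz and Yusof \cite{MRY} describe covariance rings of proper bimodules.

Our main result, Theorem~\ref{main}, assumes only (1) and gives three conditions that together are necessary and sufficient. It is new even under (FS), where it applies to systems for which (3) and (4) both fail (Example~\ref{both fail}). It also identifies, up to graded isomorphism, all Cuntz--Pimsner rings of systems satisfying (FS), and shows that the annihilator hypothesis of \cite[Corollary~3.2]{CFHL} can be deleted (Corollary~\ref{intrinsic}). Beyond (FS), it covers rings such as the enveloping algebra of a semisimple Lie algebra.

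To remove (2) we must say what the Cuntz--Pimsner ring is when (FS) fails. In Section~\ref{prelim} we extend the notion of a compatible ideal to all systems, and keep the rest of the definition. The result is the ring of \cite{CO11} when (FS) holds. It always satisfies the Graded Uniqueness Theorem, and whenever the Toeplitz ring has a smallest graded quotient containing $R$, it is that quotient. We show that such a smallest quotient exists for every system over a semiprime ring, which \cite[Section~5]{CO11} proves under (FS).

If either (2) or (4) holds, our conditions are also necessary and sufficient for $S$ to be this smallest quotient. One would like a criterion of the same kind for this stronger property when both fail. In Section~\ref{finite} we prove that no effective criterion exists, since the property is undecidable for finite rings.

\section{Preliminaries: Cuntz--Pimsner rings of arbitrary systems}
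\label{prelim}

Rings need not be unital, ideals are two-sided, and $XY$ denotes the additive span of the products $xy$. We write $\ann_B(X)=\{b\in B:bX=0\}$, and $L^\perp=\{r\in R:rL=Lr=0\}$ for an ideal $L$ of $R$.

Fix an $R$-system $(P,Q,\psi)$. Its Toeplitz ring $\TT$ is the universal ring generated by copies of $R$, $P$ and $Q$ in which the ring and bimodule operations are preserved and $pq=\psi(p\otimes q)$. Let $\widetilde\TT$ be its unitisation, and put $P^0=Q^0=R+\Z1\subseteq\widetilde\TT$. By \cite[Theorem~1.7 and Proposition~3.1]{CO11}, $R$, $P$ and $Q$ embed in $\TT$,
\[
\TT=R\oplus\bigoplus_{(m,n)\neq(0,0)}Q^mP^n,
\]
and $\TT$ is $\Z$-graded with $Q^mP^n$ in degree $m-n$. Since $PQ\subseteq R$,
\begin{equation}\label{eventually}
x\in\TT_d\quad\Longrightarrow\quad P^lxQ^{l-d}\subseteq R\ \text{ for all large }l.
\end{equation}
We call a graded ideal $H$ of $\TT$ \emph{admissible} if $H\cap R=0$. The quotients by admissible ideals are the injective, surjective, graded covariant representations of \cite{CO11}. We say that $\TT/H$ is \emph{co-universal} if $H$ is admissible and contains every admissible ideal.

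Let $E:\TT\to R$ be the projection onto the first summand. It is an $R$-bimodule map that vanishes on $Q\widetilde\TT+\widetilde\TT P$ and on $\TT_d$ for $d\neq0$. So the ideal $\langle x\rangle$ generated by $x\in\TT$ satisfies
\begin{equation}\label{coefficients}
E(\langle x\rangle)=\sum_{k,l\geq0}E(P^lxQ^k).
\end{equation}
For $x\in\TT_0$ this is the sum of the ideal of $R$ generated by $E(x)$ and the ideal
\[
c(x):=\sum_{l\geq1}E(P^lxQ^l).
\]
Define
\[
N:=\{r\in R:PrQ=0\},\qquad \ZZ:=\{x\in\TT:P^lxQ^l=0\text{ for some }l\}.
\]
Then $N$ is an ideal of $R$, and $\ZZ$ is a graded ideal of $\TT$ containing $N$. For an ideal $L$ of $R$, put
\[
\TT(L):=\{x\in\ZZ:E(\langle x\rangle)\subseteq L\}.
\]
This is an ideal of $\TT$, and it is graded by \eqref{coefficients}. Informally, it consists of the finite matrices on Fock space with coefficients in $L$. It is modelled on the Fock space description of relative Cuntz--Pimsner algebras in \cite{MS} (see also \cite[Section~2.2]{Lescure}). Sehnem \cite{Sehnem} likewise uses the Fock representation to dispense with a compactness hypothesis for product systems.

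\begin{deff}\label{definition}
An ideal $L$ of $R$ is \emph{compatible} if $E(\TT(L))=L$, and \emph{faithful} if $L\cap N=0$. If some faithful compatible ideal $L$ contains all the others, then the \emph{Cuntz--Pimsner ring} of the system is defined, and is $\OO_{(P,Q,\psi)}:=\TT/\TT(L)$.
\end{deff}

\begin{lemma}\label{basic}
Let $H$ be a graded ideal of $\TT$ and $L$ an ideal of $R$.
\begin{enumerate}[\upshape(i)]
\item If $H$ is admissible, then $H\subseteq\ZZ$.
\item If $H\subseteq\ZZ$, then $H\subseteq\TT(E(H))$ and $E(H)$ is compatible.
\item If $H\subseteq\ZZ$ and $H\cap R\neq0$, then $H\cap N\neq0$.
\item $\TT(L)$ is admissible if and only if $L$ is faithful.
\item Suppose that $L$ is faithful and $x\in\TT_d$. Then $x\in\TT(L)$ in each of the following cases: $d>0$ and $Px\subseteq\TT(L)$; $d<0$ and $xQ\subseteq\TT(L)$; $d=0$, $PxQ\subseteq\TT(L)$ and $E(x)\in L$.
\end{enumerate}
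\end{lemma}

\begin{proof}
Part (i) follows from \eqref{eventually}, and (ii) from the definitions. For (iii), take $0\neq r\in H\cap R$. The last nonzero term of the sequence $(P^lrQ^l)_{l\geq0}$ lies in $H\cap N$. For $n\in N$ we have $c(n)=0$, so $\TT(L)\cap N=L\cap N$, and (iv) follows from (iii).

In each case of (v), $P^lxQ^k\subseteq\TT(L)$ whenever $l-k=d$ and $(k,l)\neq(0,0)$. By \eqref{eventually} and (iv) these sets vanish for large $l$, so $x\in\ZZ$. By \eqref{coefficients}, $E(\langle x\rangle)\subseteq L$.
\end{proof}

We now compare Definition~\ref{definition} with \cite{CO11}. Condition (FS) says that each finite subset of $Q$ has a left unit in $QP$, and each finite subset of $P$ has a right unit in $QP$. Assume that it holds. Then $N=\ann_R(Q)$, so the two meanings of ``faithful'' agree. An ideal $L$ is $\psi$-compatible in the sense of \cite{CO11} if for each $r\in L$ there is $a_r\in QP$, necessarily unique, with $(r-a_r)Q=0$. The relative Cuntz--Pimsner ring of \cite{CO11} is $\TT/\TT'(L)$, where $\TT'(L)$ is generated by the elements $r-a_r$. By \cite[Remark~3.30]{CO11}, every admissible ideal equals $\TT'(L)$ for some faithful $\psi$-compatible $L$.

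Since $r-a_r\in\ZZ$ and $c(r-a_r)=0$, we have $\TT'(L)\subseteq\TT(L)$ and $E(\TT'(L))=L$. So $\psi$-compatible ideals are compatible. Conversely, if $L$ is faithful and compatible, then $\TT(L)=\TT'(L')$ for some $\psi$-compatible $L'$, and applying $E$ gives $L=L'$. Thus under (FS) the two definitions agree.

The next lemma is our substitute for local units.

\begin{lemma}\label{descent}
Let $H\subseteq\ZZ$ be a graded ideal, and let $Y\subseteq R\setminus\{0\}$ be a set that meets $E(H)$. Then there is $h\in H_0$ with $E(h)\in Y$ and $c(h)\cap Y=\emptyset$.
\end{lemma}

\begin{proof}
The $R$-bimodules $H^{(m)}:=\{h\in H_0:P^mhQ^m=0\}$ increase from $H^{(0)}=0$ and have union $H_0$. Since $E(H)=E(H_0)$, there is a least $m$ for which some $h\in H^{(m)}$ has $E(h)\in Y$, and $m\geq1$. For all $l\geq1$ we have $P^lhQ^l\subseteq H^{(m-1)}$. Hence $c(h)\subseteq E(H^{(m-1)})$, which is disjoint from $Y$.
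\end{proof}

We call the system \emph{tame} if $E(H)$ is faithful for every admissible ideal $H$.

\begin{prop}\label{couniversal}
Let $(P,Q,\psi)$ be any $R$-system.
\begin{enumerate}[\upshape(i)]
\item If $\OO_{(P,Q,\psi)}$ is defined, then each of its nonzero graded ideals has nonzero intersection with $R$.
\item A co-universal quotient of $\TT$ exists if and only if $\OO_{(P,Q,\psi)}$ is defined and the system is tame. In that case it is $\OO_{(P,Q,\psi)}$.
\item If $N\cap N^\perp=0$, then $\OO_{(P,Q,\psi)}$ is defined.
\item The system is tame if \textup{(FS)} holds, or if $R$ is semiprime, or if $N\cap N^\perp=0$ and $NQ=PN=0$.
\end{enumerate}
In particular, if $R$ is semiprime, then $\OO_{(P,Q,\psi)}$ is defined and co-universal.
\end{prop}

\begin{proof}
Let $H$ be an admissible ideal that contains $\TT(L)$ for every faithful compatible $L$. We claim that $E(H)$ is faithful. If not, Lemma~\ref{descent} with $Y=N\setminus\{0\}$ gives $h\in H_0$ such that $n:=E(h)$ is a nonzero element of $N$ and $c(h)$ is faithful. Now $h-n\in\ZZ$ and $E(\langle h-n\rangle)=c(h)$. By Lemma~\ref{basic}(ii), $c(h)$ is compatible and $h-n\in\TT(c(h))\subseteq H$. So $n\in H\cap R$, a contradiction.

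For (i), let $L$ be the largest faithful compatible ideal and let $H\supseteq\TT(L)$ be admissible. By the claim and Lemma~\ref{basic}, $E(H)\subseteq L$, and so $H=\TT(L)$.

For (ii), suppose that $H$ is the largest admissible ideal. By the claim, $L:=E(H)$ is faithful, so the system is tame. Moreover $H=\TT(L)$, and every faithful compatible $L'$ satisfies $L'=E(\TT(L'))\subseteq L$. Conversely, if the system is tame and $L$ is the largest faithful compatible ideal, then every admissible $H$ satisfies $H\subseteq\TT(E(H))\subseteq\TT(L)$.

For (iii), note that a sum of compatible ideals is compatible, and that every faithful ideal lies in $N^\perp$. So the sum of all faithful compatible ideals is faithful and compatible.

For (iv), let $H$ be admissible and put $L=E(H)$. Under (FS) we saw above that $L$ is faithful. In general, each element of $L$ is congruent modulo $H$ to an element of $F:=\sum_{m\geq1}Q^mP^m$. Since $FNF=0$, we get $LNL\subseteq H\cap R=0$. Thus $(L\cap N)^3=0$, which settles the semiprime case. If $NQ=PN=0$, then $NF=FN=0$, and the same argument gives $L\subseteq N^\perp$.

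The final statement follows because $(N\cap N^\perp)^2=0$.
\end{proof}

\section{Recognising Cuntz--Pimsner rings}
\label{recognition}

Let $A$, $R$, $I$ and $J$ satisfy (1). Multiplication gives a bimodule map $\psi:J\otimes_RI\to R$, and we apply Section~\ref{prelim} with $P=J$ and $Q=I$. We keep the letters $P$ and $Q$ for products formed in $\TT$, and use $J$ and $I$ for products formed in $A$. The subring $S$ generated by $R\cup I\cup J$ is graded, and the inclusions induce a graded surjection $\eta:\TT\to S$ with admissible kernel. We say that $S$ \emph{is the Cuntz--Pimsner ring} of $(J,I,\psi)$ if $\OO_{(J,I,\psi)}$ is defined and $\eta$ induces an isomorphism $\OO_{(J,I,\psi)}\to S$. Note that
\[
S_1S_{-1}=\sum_{m\geq1}I^mJ^m,\qquad S_0=R+S_1S_{-1},\qquad N=\{r\in R:JrI=0\}.
\]

\begin{thm}\label{main}
Let $A$ be a $\Z$-graded ring, $R\subseteq A_0$ a subring, and $I\subseteq A_1$, $J\subseteq A_{-1}$ sub-$R$-bimodules with $JI\subseteq R$. The subring $S$ generated by $R$, $I$ and $J$ is the Cuntz--Pimsner ring of $(J,I,\psi)$ if and only if the following hold.
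\begin{enumerate}[\upshape(A)]
\item For $n>0$, every nonzero $x\in S_n$ has $Jx\neq0$, and every nonzero $x\in S_{-n}$ has $xI\neq0$.

\medskip

\item Every nonzero sub-$R$-bimodule of $\ann_{S_0}(I)$ has nonzero intersection with $R$.

\medskip

\item If $L$ is an ideal of $R$ contained in $S_1S_{-1}$, then every $R$-bimodule map $L\to\ann_R(I)$ is zero.
\end{enumerate}
Furthermore, $S$ is co-universal if and only if \textup{(A)--(C)} hold and the system is tame. Tameness follows from \textup{(2)}, and also from \textup{(4)} together with \textup{(A)}.
\end{thm}

\begin{proof}
Put $H:=\ker\eta$ and $K:=E(H)$. An element of $R$ lies in $K$ exactly when it is congruent modulo $H$ to an element of $\sum_{m\geq1}Q^mP^m$. Hence
\[
K=R\cap S_1S_{-1}.
\]
By Lemma~\ref{basic}, $K$ is compatible and $H\subseteq\TT(K)$. We also observe that if (A) holds, then
\begin{equation}\label{ann}
JxI=0\iff xI=0\iff Jx=0\qquad\text{for }x\in S_0,
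\end{equation}
and in particular $N=\ann_R(I)$.

Suppose first that (A)--(C) hold. We claim that every nonzero graded ideal $X$ of $S$ has $X\cap R\neq0$. Assume that $X\cap R=0$. Repeated use of (A) produces a nonzero $x\in X_0$. Let $X^{(0)}$ be the $R$-bimodule generated by $x$, and let $X^{(l)}=J^lxI^l$ for $l\geq1$. By \eqref{eventually}, $X^{(l)}\subseteq X\cap R=0$ for large $l$. The last nonzero $X^{(l)}$ lies in $\ann_{S_0}(I)$ by \eqref{ann}, and it meets $R$ trivially. This contradicts (B) and proves the claim.

Applying (C) to the inclusion $K\cap N\to N$ shows that $K$ is faithful. So $\TT(K)$ is an admissible ideal containing $H$, and the claim gives $H=\TT(K)$.

Now let $L$ be any faithful compatible ideal, and suppose that $\TT(L)\not\subseteq H$. By the claim, $\TT(L)+H$ has nonzero intersection with $R$. By Lemma~\ref{basic}(iii) it contains a nonzero $n\in N$. Applying $E$, we can write $n=l+k$ with $l\in L$ and $k\in K$. The sum $L+N$ is direct, and the projection onto $N$ restricts to a bimodule map
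\[
K\cap(L\oplus N)\longrightarrow N
\]
that sends $k=n-l$ to $n$. This contradicts (C). Hence $\TT(L)\subseteq H$, and so $L\subseteq K$. Thus $K$ is the largest faithful compatible ideal, and $S$ is the Cuntz--Pimsner ring.

Conversely, suppose that $S$ is the Cuntz--Pimsner ring. Then $K$ is the largest faithful compatible ideal and $H=\TT(K)$. Condition (A) is the case $d\neq0$ of Lemma~\ref{basic}(v).

For (B), let $X$ be a nonzero sub-$R$-bimodule of $\ann_{S_0}(I)$. Put $\widehat X:=\eta^{-1}(X)\cap\TT_0$, and let $G$ be the graded ideal generated by $H$ and $\widehat X$. For $x\in\widehat X$ we have $PxQ\subseteq H$. So $c(x)\subseteq K$, and $x\in\ZZ$ by \eqref{eventually}. As $H_0\subseteq\widehat X$, it follows that $G\subseteq\ZZ$ and that $E(G)=E(\widehat X)$ is a compatible ideal. If it were faithful, we would have $G\subseteq\TT(K)=H$ and hence $X=0$. So there is $x\in\widehat X$ for which $n:=E(x)$ is a nonzero element of $N$. Then $E(x-n)=0$ and $P(x-n)Q\subseteq H$, so $x-n\in H$ by Lemma~\ref{basic}(v). Therefore $n=\eta(x)\in X\cap R$.

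For (C), let $L\subseteq K$ be an ideal of $R$, and suppose that $\phi:L\to N$ is a nonzero bimodule map. Lemma~\ref{descent} with $Y=L\setminus\ker\phi$ gives $h\in H_0$ such that
\[
k:=E(h)\in L,\qquad\phi(k)\neq0,\qquad\phi(L\cap c(h))=0.
\]
Since $h+\phi(k)\in\ZZ$, the ideal $L':=E(\langle h+\phi(k)\rangle)$ is compatible. We show that it is faithful. As $c(\phi(k))=0$, each of its elements has the form $u+\phi(u)+v$ with $u\in L$ and $v\in c(h)\subseteq K$. If such an element lies in $N$, then $u+v\in K\cap N=0$. So $u\in L\cap c(h)$, whence $\phi(u)=0$ and the element is zero. Thus $L'$ is faithful, and so $L'\subseteq K$. But $k+\phi(k)\in L'$, which gives $\phi(k)\in K\cap N=0$, a contradiction.

The last two assertions follow from Proposition~\ref{couniversal}(ii) and (iv), since (A) implies $N=\ann_R(I)$ and $NI=JN=0$ by \eqref{ann}.
\end{proof}

The first corollary shows what becomes of the criterion when one of the hypotheses (2) and (4) is kept. In particular it recovers \cite[Theorem~3.1]{CFHL}, together with its converse.

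\begin{cor}\label{two or four}
In the setting of Theorem~\ref{main}:
\begin{enumerate}[\upshape(i)]
\item If \textup{(2)} holds, then $S$ is the Cuntz--Pimsner ring in the sense of \cite{CO11} if and only if \textup{(B)} and \textup{(C)} hold.
\item If \textup{(4)} holds, then $S$ is the Cuntz--Pimsner ring if and only if \textup{(A)} holds and
\begin{equation}\label{three prime}
r\in\ann_R(I)^\perp,\quad a\in S_1S_{-1},\quad(r-a)I=0\quad\Longrightarrow\quad a\in R.
\end{equation}
\item If \textup{(2)} and \textup{(4)} hold, then $S$ is the Cuntz--Pimsner ring if and only if \textup{(3)} holds.
\end{enumerate}
In each case, the stated conditions are also equivalent to $S$ being co-universal.
\end{cor}

\begin{proof}
(i) For $n>0$ we have $S_n\subseteq I+IS$. So by (2), each $x\in S_n$ satisfies $x=ex$ for some $e\in IJ$, and $Jx=0$ forces $x=0$. Negative degrees are symmetric, so (A) holds.

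(ii) Assume (4) and (A). By \eqref{ann}, $N=\ann_R(I)$ annihilates $S_1S_{-1}$ on both sides. So any map as in (C) takes values in $N\cap N^\perp=0$, and (C) holds. It remains to see that (B) is equivalent to \eqref{three prime}.

Suppose that \eqref{three prime} holds, and let $X\subseteq\ann_{S_0}(I)$ be a sub-bimodule with $X\cap R=0$. Write $x\in X$ as $r-a$ with $r\in R$ and $a\in S_1S_{-1}$. Then $Nr=Nx$ and $rN=xN$ lie in $X\cap R=0$. So $r\in N^\perp$, hence $a\in R$, and $x\in X\cap R=0$. Conversely, suppose that (B) holds. The bimodule $\{x\in\ann_{S_0}(I):Nx=xN=0\}$ meets $R$ in $N\cap N^\perp=0$, so it is zero. For $r$ and $a$ as in \eqref{three prime} it contains $r-a$, and so $a=r\in R$.

(iii) Let $r$ and $a$ be as in \eqref{three prime}. By (2) there is $e\in IJ$ with $ae=a$, and then $a=re\in IJ$. So \eqref{three prime} is equivalent to (3).
\end{proof}

We next let the system vary. Part (i) below is an algebraic counterpart of the theorem of Abadie, Eilers and Exel \cite{AEE} on semi-saturated circle actions.

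\begin{cor}\label{intrinsic}
Let $A$ be a $\Z$-graded ring.
\begin{enumerate}[\upshape(i)]
\item $A$ is graded isomorphic to the Cuntz--Pimsner ring of some system satisfying \textup{(FS)} if and only if $A$ is generated by $A_{-1}\cup A_0\cup A_1$ and \textup{(2)} holds for $I=A_1$, $J=A_{-1}$.
\item Suppose that $\ann_{A_0}(A_1)\cap\ann_{A_0}(A_1)^\perp=0$, as happens when $A_0$ is semiprime. Then $A$ is graded isomorphic to the Cuntz--Pimsner ring of some system if and only if $A$ is generated by $A_{-1}\cup A_0\cup A_1$ and \textup{(A)} holds for $I=A_1$, $J=A_{-1}$.
\end{enumerate}
When the conditions in \textup{(i)} or \textup{(ii)} hold, $A$ is the Cuntz--Pimsner ring of the $A_0$-system $(A_{-1},A_1,\psi)$, and is co-universal.
\end{cor}

\begin{proof}
Every Cuntz--Pimsner ring is generated in degrees $-1,0,1$, and satisfies (A) for $I=A_1$, $J=A_{-1}$ by Lemma~\ref{basic}(v). Under (FS), the local units in $QP$ also serve for $\TT_1=Q+Q\TT_0$ and $\TT_{-1}=P+\TT_0P$, and hence for their images in any graded quotient. This proves necessity.

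For sufficiency take $R=A_0$, so that (B) and \eqref{three prime} are trivial. Then (ii) follows from Corollary~\ref{two or four}(ii). For (i) we must check (C). Let $\phi:L\to\ann_{A_0}(A_1)$ be as in (C), and let $k\in L$. By (2), $k=ke$ for some $e\in A_1A_{-1}$, and so $\phi(k)=\phi(k)e=0$.
\end{proof}

\begin{example}[Graded domains]
By Corollary~\ref{intrinsic}(ii), every $\Z$-graded domain $A$ that is generated in degrees $-1,0,1$ and has $A_1\neq0\neq A_{-1}$ is a co-universal Cuntz--Pimsner ring over $A_0$. For instance, let $A=U(\mathfrak g)$ for a nonzero complex semisimple Lie algebra $\mathfrak g$, with the Chevalley generators $e_i,h_i,f_i$ in degrees $1,0,-1$. The counit kills $A_1A_{-1}$, so $1\notin A_1A_{-1}$. As $A$ is a domain, (2) fails. By Corollary~\ref{intrinsic}(i), this graded ring does not arise from any system satisfying (FS).
\end{example}

\begin{example}[Conditions (3) and (4) are not necessary]\label{both fail}
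Let $A=M_2(\Z/4)\times(\Z/4)d$, where $d$ has degree $0$ and annihilates $A$, and the matrix unit $e_{ij}$ has degree $j-i$. Put $r=2e_{11}+d$, and let
\[
R=\spn\{e_{22},r\},\qquad I=\spn\{e_{12}\},\qquad J=\spn\{e_{21}\}.
\]
Then (1) and (2) hold and $S=A$. We have $R\cap S_1S_{-1}=0$, which gives (C). The elements of order two in $\ann_{S_0}(I)=\spn\{e_{22},d\}$ all lie in $\ann_R(I)=\spn\{e_{22},2d\}$, which gives (B). So $A$ is the Cuntz--Pimsner ring of this system in the sense of \cite{CO11}. However, (3) fails for $r$ and $a=2e_{11}$, and $2d$ violates (4).
\end{example}

\begin{example}[Independence of (A), (B) and (C)]
Let $k$ be a field, and give $x,\varepsilon,y$ degrees $1,0,-1$. For $k[x]$ with $R=k$, $I=kx$ and $J=0$, only (A) fails. For $k\langle x,y\rangle/(yx-1)$ with $R=k$, $I=kx$ and $J=ky$, only (B) fails, as the bimodule $k(1-xy)$ shows. For $A=k[x,y,\varepsilon]/(x\varepsilon,y\varepsilon,\varepsilon^2)$ with $R=A_0$, $I=A_1$ and $J=A_{-1}$, only (C) fails, as the map $xy\,f(xy)\mapsto f(0)\varepsilon$ shows.
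\end{example}

\section{Application to finite graded rings}
\label{finite}

For a finite ring, (A)--(C) can be checked by a finite search. Tameness, the one further condition needed for co-universality, refers to the Toeplitz ring, which is usually infinite. The next theorem shows that it cannot be replaced by any condition that is decidable for finite rings. Throughout this section $k=\mathbb F_2$.

\begin{thm}\label{undecidable}
From a Turing machine $\mathcal M$ one can compute a finite graded ring $A=A_{-1}\oplus A_0\oplus A_1$ with the following properties.
\begin{enumerate}[\upshape(i)]
\item $A$ is the Cuntz--Pimsner ring of the $A_0$-system $(A_{-1},A_1,\psi)$.
\item $A$ is co-universal if and only if $\mathcal M$ does not halt on the blank tape.
\end{enumerate}
Consequently, no algorithm decides whether a finite Cuntz--Pimsner ring is co-universal, or whether a finite system has a co-universal representation.
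\end{thm}

The proof uses a lemma based on the standard device of giving a machine a clock. We regard a pair of words of equal length over an alphabet $\Sigma$ as a word over $\Sigma\times\Sigma$, and write $k\Sigma^*$ for the vector space with basis the words over $\Sigma$.

\begin{lemma}\label{automaton}
From $\mathcal M$ one can compute a finite alphabet $\Sigma$ and a deterministic finite automaton over $\Sigma\times\Sigma$ such that the linear map
\[
\Lambda:k\Sigma^*\to k\Sigma^*,\qquad\Lambda(w)=\sum_{(w,v)\text{ accepted}}v,
\]
is surjective if and only if $\mathcal M$ does not halt on the blank tape.
\end{lemma}

\begin{proof}
We may assume that $\mathcal M$ is deterministic, has a one-way infinite tape which it never leaves, and stops only in a halting state. Use words with two tracks. A word of length $n$ is \emph{legal} if its first track is a configuration of $\mathcal M$ on $n$ cells and its second is a clock $1^j0^{n-j}$.

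Define a length-preserving partial map $\Phi$ on legal words as follows. If the state is halting, $\Phi$ resets the word to the initial blank configuration with $j=0$. Otherwise $\Phi$ performs one step of $\mathcal M$ and increases $j$ by one, and is undefined if the head or the clock would leave the $n$ cells. The graph of $\Phi$ is a regular language over $\Sigma\times\Sigma$, computable from $\mathcal M$.

Since the clock increases between resets, a periodic orbit of $\Phi$ contains a reset. From there to the next reset it follows the run of $\mathcal M$ on the blank tape, so $\mathcal M$ halts. Conversely, if $\mathcal M$ halts, then the initial word of any sufficiently large length is periodic.

Choose an automaton accepting the symmetric difference of the graph of $\Phi$ and the diagonal. Then $\Lambda=1+\Phi$, where $\Phi$ is extended linearly and is zero on words where it was undefined. If there is no periodic orbit, then $\Phi$ is nilpotent on each finite-dimensional space $k\Sigma^n$, so $\Lambda$ is bijective. If there is one, then its sum lies in $\ker\Lambda$, so $\Lambda$ is not surjective on the corresponding $k\Sigma^n$.
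\end{proof}

\begin{proof}[Proof of Theorem~\ref{undecidable}]
Let the automaton of Lemma~\ref{automaton} have state set $\Omega$, initial state $q_0$ and transition function $\delta:\Omega\times\Sigma\times\Sigma\to\Omega$. Let $\chi:\Omega\to k$ be the indicator function of the accepting states. We write paths from left to right, and $e_i$ for the trivial path at a vertex $i$.

Let $\Gamma_0$ be the quiver with vertices $0,1,2,3$ and the following arrows:
\begin{align*}
\text{degree }0:&\quad s:0\to1,\qquad q:1\to2\quad(q\in\Omega);\\
\text{degree }1:&\quad a:1\to1,\quad a':2\to2\quad(a\in\Sigma),\qquad t:1\to3,\quad t':2\to3.
\end{align*}
Let $C$ be the quotient of the path algebra $k\Gamma_0$ by the homogeneous relations
\begin{equation}\label{relations}
sq_0=0,\qquad qa'=\sum_{b\in\Sigma}b\,\delta(q,a,b),\qquad qt'=\chi(q)t.
\end{equation}
We claim that
\begin{equation}\label{cokernel}
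e_0Ce_3\cong\operatorname{coker}\Lambda.
\end{equation}
The paths from $0$ to $3$ are $sut$ and $suqw't'$, where $u,w\in\Sigma^*$, $q\in\Omega$, and $w'$ is the primed copy of $w$. Define $\Lambda_q$ in the same way as $\Lambda$, but with initial state $q$. Define a linear map $\theta$ by $\theta(sut)=u$ and $\theta(suqw't')=u\Lambda_q(w)$. It kills all multiples of the second and third relations in \eqref{relations}, and modulo these each path $\gamma$ from $0$ to $3$ equals $s\theta(\gamma)t$. So $\theta$ identifies the quotient of $e_0(k\Gamma_0)e_3$ by these multiples with $k\Sigma^*$. The multiples of the first relation are spanned by the paths $sq_0w't'$, and $\theta(sq_0w't')=\Lambda(w)$. This proves \eqref{cokernel}.

Next we construct $A$. Enlarge $\Gamma_0$ to a quiver $\Gamma$ by adding vertices $4$ and $5$ and arrows
\[
\varepsilon:0\to3,\qquad y:3\to3,\qquad z_i:i\to4,\qquad p_i:5\to i\qquad(0\leq i\leq3),
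\]
of degrees $0$, $-1$, $1$ and $-1$ respectively. The \emph{signature} of a path is the sequence of signs of its arrows of nonzero degree. Let $A$ be the quotient of $k\Gamma$ by the relations \eqref{relations}, all paths of length at least two that contain $\varepsilon$, and all paths whose signature is not one of
\[
(\,),\qquad(+),\qquad(-),\qquad(-,+).
\]
The relations respect signatures, so $A$ is the direct sum of four corresponding pieces. It is finite because the arrows of degree $0$ form no cycle. Moreover $A=A_{-1}\oplus A_0\oplus A_1$, $A_1A_{-1}=0$ and $\varepsilon\neq0$.

Left multiplication by $\sum_ip_i$ maps the paths of signature $(+)$ bijectively onto the paths of signature $(-,+)$ that start at $5$. It also matches the relations among the former with the relations among the latter. So it is injective on $A_1$. In the same way, right multiplication by $\sum_iz_i$ is injective on $A_{-1}$. Thus (A) holds for $R=A_0$, $I=A_1$ and $J=A_{-1}$. Conditions (B) and (C) are trivial, so Theorem~\ref{main} gives (i).

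For (ii), note that the Toeplitz ring $\TT$ of this system is a quotient of $k\Gamma$. The relations \eqref{relations} hold in $\TT$, because they hold in $R$ or in $Q$.

Suppose that $\mathcal M$ does not halt, so that $e_0Ce_3=0$ by \eqref{cokernel}. For $m\geq1$, the space $Q^mP^m$ is spanned by the paths whose signature consists of $m$ plus signs followed by $m$ minus signs. No arrow enters $5$, no arrow leaves $4$, only $p_0$ enters $0$, and only $y$ and $z_3$ leave $3$. Hence such a path has the form $\gamma y^m$, where $\gamma$ is a nontrivial path in $\Gamma_0$ ending at $3$. It vanishes in $\TT$ if $\gamma$ starts at $0$. Therefore
\[
Q^mP^m\subseteq(e_1+e_2)\TT e_3\qquad(m\geq1).
\]
If $H$ is admissible and $r\in E(H)$, it follows that $r-(e_1+e_2)re_3\in H\cap R=0$. No path from $1$ or $2$ to $3$ has signature $(\,)$ or $(-,+)$, so $(e_1+e_2)Re_3=0$ and $r=0$. Thus the system is tame, and $A$ is co-universal.

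Now suppose that $\mathcal M$ halts. By \eqref{cokernel} there is a linear combination $g$ of paths from $0$ to $3$ in $\Gamma_0$, all of the same degree $m\geq1$, which is nonzero in $C$. Let $D$ be the graded algebra given by the quiver $\Gamma_0$ together with the loop $y$, subject to \eqref{relations} and $y^{m+1}=0$. The vertex $3$ is a sink of $\Gamma_0$ and \eqref{relations} does not involve $y$, so $w:=gy^m$ is nonzero in $D$. Every arrow annihilates $w$ on both sides.

Consider the homomorphism $k\Gamma\to D$ that kills $e_4$, $e_5$, $\varepsilon$ and all $p_i$ and $z_i$, and fixes the remaining vertices and arrows. It induces linear maps on the four pieces of $A$. The map on the piece $(-,+)$ is zero, since each path of that signature contains some $p_i$ or $z_3$. These maps respect the products $A_0A_0$, $A_0A_{\pm1}$, $A_{\pm1}A_0$ and $A_{-1}A_1$, because such a product of paths has a forbidden signature only if one factor has signature $(-,+)$. So they define a graded homomorphism $\pi:\TT\to D$.

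Put $\rho=(\eta,\pi):\TT\to A\times D$ and $h=\varepsilon+gy^m\in\TT_0$. Since $A_1A_{-1}=0$, we have $\rho(h)=(\varepsilon,w)$. The images of the arrows annihilate this element on both sides, and the images of the vertices act on it as $0$ or $1$. Hence $\{0,\rho(h)\}$ is a graded ideal of $\rho(\TT)$, and its preimage $H$ is a graded ideal of $\TT$. A nonzero $r\in H\cap R$ would satisfy $r=\eta(r)=\varepsilon$ and $\pi(r)=w$, whereas $\pi(\varepsilon)=0$. So $H$ is admissible. But $h\in H$ and $\eta(h)=\varepsilon\neq0$, so $H\not\subseteq\ker\eta$. Thus $A$ is not co-universal, which proves (ii).

By (i) and Proposition~\ref{couniversal}(ii), the system has a co-universal representation exactly when $A$ is co-universal. The final assertion now follows from the undecidability of the halting problem.
\end{proof}

\end{document}
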